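\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}

\title[Whirly representations and point realizations]{Whirly representations and point realizations for Roelcke precompact groups}
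\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unitary representation of a Polish group is called whirly if its Gaussian near-action is whirly. Pestov asked for a characterization of such representations. We show that every representation is, in a unique way, the sum of a whirly one and one whose Gaussian near-action has a point realization, and we identify both summands for all Roelcke precompact Polish groups. A representation of such a group is whirly if and only if no open subgroup leaves a non-zero finite-dimensional subspace invariant. It follows that a Roelcke precompact closed subgroup of $\Aut(X,\mu)$ satisfies Mackey's point realization theorem if and only if it is a group of isometries of a locally compact separable metric space, and that otherwise it has a non-trivial whirly near-action. This is a converse to a theorem of Kwiatkowska and Solecki.
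\end{abstract}

\maketitle

\section{Introduction}

A \emph{near-action} of a Polish group $G$ on a standard probability space $(X,\mu)$ is a continuous homomorphism from $G$ to $\Aut(X,\mu)$ with its weak topology. It is \emph{spatial} if it is isomorphic to a near-action that comes from a measure-preserving Borel action of $G$. By a classical theorem of Mackey \cite{Ma}, all near-actions of a locally compact Polish group are spatial. A group for which this holds is said to have the \emph{Mackey property}.

At the opposite end are the \emph{whirly} near-actions: for any two sets $A,B$ of positive measure, every neighbourhood of identity contains an element $g$ with $\mu(A\cap gB)>0$. They have no non-trivial spatial factors. Their main source has been concentration of measure.

\begin{theorem}[Glasner, Tsirelson and Weiss \cite{GTW}; see also \cite{GW}]
\label{th:gtw}
If $G$ is a L\'evy group, then all its ergodic near-actions are whirly.
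\end{theorem}

Pestov \cite{P} extended this to groups carrying a net of measures that concentrates and converges to invariance. The concentration method was taken further in \cite{PS,HS,AP}, and some particular actions have been shown to be whirly by direct arguments \cite{GTW,GW,MS}. In the positive direction, Glasner and Weiss \cite{GW} proved the Mackey property for closed subgroups of $S_\infty$. Their result and Mackey's have a common generalization.

\begin{theorem}[Kwiatkowska and Solecki \cite{KS}]
\label{th:ks}
Every closed subgroup of the isometry group of a locally compact separable metric space, with the topology of pointwise convergence, has the Mackey property.
\end{theorem}

Both theorems give sufficient conditions. In this paper we find necessary and sufficient ones, for a class of groups that contains the basic examples on either side.

By a \emph{representation} we mean a strongly continuous orthogonal representation in a separable real Hilbert space. Unitary representations are included by forgetting the complex structure. A representation is \emph{whirly}, or \emph{spatial}, if its Gaussian near-action is so. Problem~4 in \cite[Sect.~7]{P} asks for a characterization of whirly representations. Our first result holds for all Polish groups, and shows that it is enough to understand the spatial ones.

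\begin{theorem}
\label{th:split}
Let $\pi$ be a representation of a Polish group in $H$. There is a unique closed invariant subspace $H_s$ such that $\pi$ is spatial on $H_s$ and whirly on $H_s^\perp$. The largest spatial factor of the Gaussian near-action of $\pi$ is the Gaussian near-action of $\pi\vert_{H_s}$.
\end{theorem}

A Polish group $G$ is \emph{Roelcke precompact} if for every neighbourhood $V$ of identity there is a finite set $Q$ with $G=VQV$. These are exactly the automorphism groups of $\aleph_0$-categorical metric structures, see \cite{BT}. Among them are $U(\ell^2)$, $\Aut(X,\mu)$, $S_\infty$, all closed oligomorphic groups, and all compact metrizable groups. Here is our main result.

\begin{theorem}
\label{th:whirly}
For a representation $\pi$ of a Roelcke precompact Polish group $G$, the following are equivalent.
\begin{enumerate}
\item The representation $\pi$ is whirly.
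\item The Gaussian near-action is ergodic for every open subgroup of $G$.
\item No open subgroup of $G$ leaves a non-zero finite-dimensional subspace invariant.
\end{enumerate}
\end{theorem}

In particular, \emph{every ergodic Gaussian near-action of a connected Roelcke precompact Polish group is whirly}. So for Gaussian near-actions of these groups the conclusion of Theorem \ref{th:gtw} holds with no assumption of concentration or amenability.

Call a representation \emph{elementary} if it is a direct sum of representations induced from finite-dimensional representations of open subgroups. Theorem \ref{th:whirly} is deduced from the following.

\begin{theorem}
\label{th:spatial}
A representation of a Roelcke precompact Polish group is spatial if and only if it is elementary.
\end{theorem}

This also determines which groups in the class satisfy Mackey's theorem, for all near-actions, Gaussian or not.

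\begin{theorem}
\label{th:mackey}
For a Roelcke precompact Polish group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has the Mackey property.
\item $G$ has no whirly near-action on a non-trivial probability space.
\item Every representation of $G$ is elementary.
\end{enumerate}
If $G$ is a closed subgroup of $\Aut(X,\mu)$ or of $U(\ell^2)$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $G$ is isomorphic to a closed group of isometries of a locally compact separable metric space.
\end{enumerate}
\end{theorem}

Condition (3) was established by Tsankov \cite{T} for Roelcke precompact closed subgroups of $S_\infty$. For general Roelcke precompact groups we have no classification of representations to draw on. We work instead with the semigroup of weak limits of the operators $\pi(g)$, as Olshanski \cite{O} did for classical groups and Ben Yaacov, Ibarluc\'\i a and Tsankov \cite{BIT} for oligomorphic ones. In Section \ref{s:limits} we show that, if $\pi$ is spatial, all these limits are partial isometries. In Sections \ref{s:sub} and \ref{s:open} a fixed point argument produces a minimal projection among them, and its stabilizer is the open subgroup we need.

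For arbitrary Polish groups we obtain only an analytic criterion (Corollary \ref{c:criterion}). Example \ref{ex:sparse} shows that spatial representations can then be very far from elementary.

\section{Gaussian near-actions and their spatial factors}

Given a near-action of a Polish group $G$, write $gf=f\circ g^{-1}$. A function $f\in L^\infty$ is \emph{$G$-continuous} if $\norm{gf-f}_\infty\to0$ as $g\to e$. Such functions form a closed invariant subalgebra $\cA$ of $L^\infty$. Let $\Sigma$ be the $\sigma$-algebra they generate, so that $L^2(\Sigma)$ is the closure of $\cA$ in $L^2$.

\begin{theorem}[{\cite[Thm.~2.2, Rem.~2.3, Prop.~3.3]{GTW}, \cite[Thm.~3.10]{GW}}]
\label{th:cont}
The $\sigma$-algebra $\Sigma$ defines the largest spatial factor. The near-action is spatial if and only if $\cA$ is dense in $L^2$, and whirly if and only if $\cA$ consists of constants.
\end{theorem}

Call a vector \emph{locally finite} if it lies in a finite-dimensional subspace invariant under an open subgroup. In an elementary representation such vectors span a dense subspace.

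\begin{lemma}
\label{l:finite}
Every locally finite $f\in L^2(X,\mu)$ is $\Sigma$-measurable.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_d$ be an orthonormal basis of a subspace that contains $f$ and is invariant under an open subgroup, and put $\Phi=(f_1,\dots,f_d)$. For $g$ in this subgroup $g\Phi=R(g)\Phi$, where $R(g)\in O(d)$ tends to the identity matrix as $g\to e$. Hence $\chi\circ\Phi\in\cA$ for every continuous compactly supported function $\chi$ on $\R^d$.
\end{proof}

Now let $\pi$ be a representation of $G$ in $H$. Its Gaussian space $(X,\gamma)$ is generated by centred Gaussian variables $W(\xi)$, where $W\colon H\to L^2(\gamma)$ is a linear isometry, and $gW(\xi)=W(\pi(g)\xi)$. We recall some standard facts, for which see \cite{J}.

The functions $\cE(h)=\exp(W(h)-\norm h^2/2)$, $h\in H$, are probability densities. They span a dense subspace of $L^2$, and $\ip{\cE(h)}{\cE(k)}=\exp\ip hk$. So $f\in L^2$ is determined by its transform
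\[\tilde f(h)=\int f\,\cE(h)\,d\gamma.\]
If a sequence $h_n$ converges weakly to $h$, then $\cE(h_n)\to\cE(h)$ weakly. Thus $\tilde f$ is weakly sequentially continuous. Since $g\cE(h)=\cE(\pi(g)h)$, for bounded $f$ we have
\begin{equation}
\label{eq:transform}
\abs{\tilde f(\pi(g)h)-\tilde f(h)}\le\norm{gf-f}_\infty .
\end{equation}

For a closed subspace $K\subseteq H$ with orthogonal projection $P_K$, let $\mathbb E_K$ be the conditional expectation given $W(K)$. It sends $\cE(h)$ to $\cE(P_Kh)$ and $W(h)$ to $W(P_Kh)$. If $K$ is invariant, then $\mathbb E_K$ commutes with $G$ and preserves $\cA$.

The Cameron--Martin translations $\tau_h$, $h\in H$, form a group of isometries of $L^\infty$, and
\[\int\tau_hf\,d\gamma=\tilde f(h),\qquad g\tau_h=\tau_{\pi(g)h}\,g.\]
Finally, for $0<\rho<1$ the Ornstein--Uhlenbeck operator $M_\rho$ multiplies the $n$-th Wiener chaos by $\rho^n$. It commutes with $G$ and is a contraction of $L^\infty$. Mehler's formula and the Cameron--Martin formula give
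\begin{equation}
\label{eq:mehler}
\norm{\tau_hM_\rho f-M_\rho f}_\infty\le\norm f_\infty\,\bigl\lVert\cE\bigl(\rho h/\sqrt{1-\rho^2}\bigr)-1\bigr\rVert_1,
\end{equation}
and the right-hand side tends to $0$ as $\norm h\to0$.

\begin{proof}[Proof of Theorem \ref{th:split}]
Put $H_s=\{\xi\in H\colon W(\xi)\in L^2(\Sigma)\}$. This is a closed invariant subspace. We show that $W(H_s)$ generates $\Sigma$.

The self-adjoint operator $M_\rho$ preserves $\cA$, and hence $L^2(\Sigma)$. So does the projection onto its eigenspace $W(H)$. Therefore
\begin{equation}
\label{eq:perp}
W(k)\perp L^2(\Sigma)\quad\text{for all }k\in H_s^\perp.
\end{equation}
Let $f\in M_\rho\cA$ and $h\in H$. The identity
\[g\tau_hf-\tau_hf=\tau_{\pi(g)h}(gf-f)+\tau_h(\tau_{\pi(g)h-h}f-f)\]
and \eqref{eq:mehler} show that $\tau_hf\in\cA$. By \eqref{eq:perp}, for $k\in H_s^\perp$,
\[\frac d{dt}\Big\vert_{t=0}\tilde f(h+tk)=\frac d{dt}\Big\vert_{t=0}\int(\tau_hf)\,\cE(tk)\,d\gamma=\int(\tau_hf)\,W(k)\,d\gamma=0.\]
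As $h$ was arbitrary, $\tilde f=\tilde f\circ P_{H_s}$, which means that $f=\mathbb E_{H_s}f$. Letting $\rho\to1$, we get the same for all $f\in\cA$. Thus $W(H_s)$ generates $\Sigma$, and $\pi$ is spatial on $H_s$.

A $G$-continuous function measurable with respect to $W(H_s^\perp)$ is then independent of itself, hence constant. So $\pi$ is whirly on $H_s^\perp$.

For uniqueness, let $\pi$ be spatial on $K$ and whirly on $K^\perp$. The first condition gives $K\subseteq H_s$. By the second, $\mathbb E_{K^\perp}$ sends $\cA$, and so $W(H_s)$, to constants. Hence $H_s\subseteq K$.
\end{proof}

\begin{corollary}
\label{c:criterion}
A vector $\xi$ belongs to $H_s$ if and only if for every $\e>0$ there are a neighbourhood $V$ of identity and a function $u\ge0$ with $\int u\,d\gamma<\e$ such that
\[\abs{W(\pi(g)\xi)-W(\xi)}\le u+gu\quad\text{a.e., for each }g\in V.\]
The representation is whirly if and only if no non-zero vector has this property.
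\end{corollary}

\begin{proof}
If $\xi\in H_s$, choose $f\in\cA$ with $\norm{W(\xi)-f}_1<\e/2$ and take $u=\abs{W(\xi)-f}+\e/2$. Conversely, the property passes from $\xi$ to its component in $H_s^\perp$, by applying $\mathbb E_{H_s^\perp}$. So it suffices to show that it fails for $\xi\ne0$ when $\pi$ is whirly. Suppose it holds. For small $\e$ both sets $A_\pm=\{\pm W(\xi)>1,\ u<1\}$ have positive measure, while $A_+\cap gA_-$ is null for all $g\in V$. This is a contradiction.
\end{proof}

For a contraction $s$ of $H$, let
\[F(s)=\{h\in H\colon\norm{sh}=\norm h\}=\ker(1-s^*s)\]
be the subspace on which $s$ is isometric. The next lemma connects $G$-continuous functions with weak limits of the operators $\pi(g)$.

\begin{lemma}
\label{l:defect}
Let $f\in L^\infty(\gamma)$. Suppose that $\norm{g_nf-f}_\infty\le\e$ for all $n$ and $\pi(g_n)\to s$ weakly. Then $\abs{\tilde f(k)-\tilde f(0)}\le\e$ for all $k\in F(s)^\perp$.
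\end{lemma}

\begin{proof}
Fix $h\in H$ and put $h_n=h-\pi(g_n)^*sh$. Then $h_n\to(1-s^*s)h$ and $\pi(g_n)h_n\to0$ weakly. By \eqref{eq:transform} and the weak sequential continuity of $\tilde f$, the inequality holds for $k=(1-s^*s)h$. Such vectors are dense in $F(s)^\perp$.
\end{proof}

\begin{example}
Let $C([0,1],\T)$ act on the complex space $L^2[0,1]$ by multiplication. For small $\delta>0$ the functions $\exp(i\delta\cos nt)$ are uniformly close to $1$, and as operators they converge weakly to a scalar of modulus less than one. By Lemma \ref{l:defect}, $\tilde f$ is constant for every $f\in\cA$, so the representation is whirly. That this group fails the Mackey property was discovered by Moore and Solecki \cite{MS}.
\end{example}

\section{The semigroup of weak limits}
\label{s:limits}

In this section $G$ is a Roelcke precompact Polish group. The first lemma is a standard form of this property, cf.\ \cite[Sect.~2]{BT}.

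\begin{lemma}
\label{l:cauchy}
Let $d$ be a compatible left-invariant metric on $G$, and let $(g^1_n),\dots,(g^k_n)$ be sequences in $G$. After passing to a subsequence, there are $r_n\in G$ such that each sequence $(r_ng^i_n)_n$ is $d$-Cauchy.
\end{lemma}

\begin{proof}
Give $G^k$ the maximum metric and the diagonal left action of $G$. We claim that for every $\e>0$ there is a finite $C\subseteq G^k$ such that $GC$ is $\e$-dense. This is trivial for $k=1$. Suppose $C$ works for $k$ and $\e$. Choose a neighbourhood $V$ of identity with $d(vc,c)<\e$ whenever $v\in V$ and $c$ is either $e$ or a coordinate of a point of $C$. Write $G=VQV$ with $Q$ finite. Every point of $G^{k+1}$ has a translate $(\bar g,vqv')$, where $\bar g$ is within $\e$ of $C$, $q\in Q$ and $v,v'\in V$. Translating by $v^{-1}$ brings it within $2\e$ of $C\times Q$. This proves the claim.

So the pseudometric $\inf_{r\in G}d(r\bar g,\bar g')$ is totally bounded. Pass to a subsequence whose $n$-th and $(n+1)$-st terms are at pseudodistance less than $2^{-n}$, and choose the $r_n$ recursively.
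\end{proof}

If $(g_n)$ is $d$-Cauchy, then $g_m^{-1}g_n\to e$. Hence $(g_nv)$ converges for every vector $v$ of a Banach space on which $G$ acts continuously by linear isometries.

Fix a representation $\pi$ of $G$ in $H$. Let $\cS$ be the closure of $\pi(G)$ in the weak operator topology. It is a compact metrizable set of contractions, closed under products and adjoints. Convergence in $\cS$ means weak convergence. If $s_n\to1$ in $\cS$, then $s_n\to1$ and $s_n^*\to1$ strongly, so a product of two such sequences also tends to $1$.

Let $\cI\subseteq\cS$ be the strong closure of $\pi(G)$. It consists of isometries. For $x,y\in\cI$ and $a,b\in\cS$ we have
\begin{equation}
\label{eq:F}
h\in F(x^*y)\ \Longrightarrow\ yh=x(x^*y)h,\qquad F(ab)=F(b)\cap b^{-1}(F(a)).
\end{equation}

\begin{lemma}
\label{l:frames}
\begin{enumerate}
\item For any $s_1,\dots,s_k\in\cS$ there are $z,x_1,\dots,x_k\in\cI$ with $x_i^*z=s_i$.
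\item Given finitely many sequences $(x^i_n)_n$ in $\cI$, after passing to a subsequence there are $r_n\in G$ such that each $(\pi(r_n)x^i_n)_n$ converges strongly.
\item If $f$ is a $G$-continuous function on the Gaussian space and $\pi(g_n)\to1$, then $\norm{g_nf-f}_\infty\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi(g^i_n)\to s_i$. By Lemma \ref{l:cauchy}, along a subsequence there are $r_n$ such that $\pi(r_n)\to z$ and $\pi(r_n(g_n^i)^{-1})\to x_i$ strongly. Then $x_i^*z=s_i$.

(2) Choose $g^i_n$ with $\pi(g^i_n)-x^i_n\to0$ strongly, and apply Lemma \ref{l:cauchy}.

(3) By Lemma \ref{l:cauchy}, every subsequence has a further subsequence along which, for suitable $r_n$, we have $r_nf\to f'$ and $r_ng_nf\to f''$ in $L^\infty$. Since $\pi(g_n)\to1$,
\[\norm{f''-f'}_2=\lim\norm{g_nf-f}_2=0.\]
Hence $\norm{g_nf-f}_\infty\to\norm{f''-f'}_\infty=0$ along this subsequence.
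\end{proof}

Say that a sequence $(L_n)$ of subspaces of $H$ is \emph{large} if $L_n=F(q_n)$ for some $q_n\to1$ in $\cS$. If $(L_n)$ and $(L_n')$ are large and $y\in\cI$, then $(L_n\cap L_n')$ and $(y^{-1}(L_n))$ are large, because
\[F(q)\cap F(q')=F(q'q^*q),\qquad y^{-1}(F(q))=F(y^*q^*qy).\]

\begin{lemma}
\label{l:large}
If $\pi$ is spatial and $(L_n)$ is large, then $\bigcup_nL_n$ is dense in $H$.
\end{lemma}

\begin{proof}
Let $L_n=F(q_n)$ with $q_n\to1$. Fix $\xi\in H$, and let $k_n$ be its component in $L_n^\perp$. We may assume that $k_n\to k$ weakly.

Let $f\in\cA$ and $\e>0$. By Lemma \ref{l:frames}(3), there is an open neighbourhood $N$ of $1$ in $\cS$ such that $\norm{gf-f}_\infty\le\e$ whenever $\pi(g)\in N$. For large $n$ the operator $q_n$ lies in $N$, and so is the limit of a sequence in $\pi(G)\cap N$. Lemma \ref{l:defect} gives $\abs{\tilde f(k_n)-\tilde f(0)}\le\e$. It follows that $\tilde f(k)=\tilde f(0)$ for all $f\in\cA$. Since $\cA$ is dense in $L^2$, we get $\cE(k)=1$, that is, $k=0$. Hence $\norm{k_n}^2=\ip{k_n}\xi\to0$.
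\end{proof}

The following lemma turns weak convergence into an exact identity on large subspaces. It does not assume that $\pi$ is spatial.

\begin{lemma}
\label{l:exact}
Let $s_n\to s$ in $\cS$. After passing to a subsequence, there are $u_n\to1$ and $w_n\to1$ in $\cS$ such that
\[\ip{s_nh}{l}=\ip{sh}{w_nl}\qquad\text{for all }h\in F(u_n),\ l\in F(w_n).\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:frames}(1), choose $x_n,y_n,z_n\in\cI$ with
\[x_n^*z_n=s,\qquad y_n^*z_n=s_n.\]
These relations are unchanged if all three isometries are multiplied on the left by the same $\pi(r_n)$. So by Lemma \ref{l:frames}(2) we may assume that they converge strongly to $x,y,z\in\cI$, respectively. Then
\begin{equation}
\label{eq:same}
x^*z=s=y^*z.
\end{equation}
Put $u_n=z^*z_n$, $a_n=x_n^*x$, $b_n=y^*y_n$ and $w_n=a_nb_n$. All four sequences tend to $1$ in $\cS$. For $h\in F(u_n)$ and $l\in F(w_n)$, \eqref{eq:F} gives
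\[z_nh=zu_nh,\qquad y_nl=yb_nl,\qquad xb_nl=x_nw_nl.\]
Using \eqref{eq:same} for the third equality, we obtain
\begin{align*}
\ip{s_nh}l&=\ip{z_nh}{y_nl}=\ip{zu_nh}{yb_nl}\\
&=\ip{zu_nh}{xb_nl}=\ip{z_nh}{x_nw_nl}=\ip{sh}{w_nl}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}
\label{th:partial}
If $\pi$ is spatial, then every element of $\cS$ is a partial isometry.
\end{theorem}

\begin{proof}
It suffices to show that every positive $s\in\cS$ is a projection. The powers $s^n$ converge strongly to the projection $p\in\cS$ onto $\ker(1-s)$. Write $p=y_1^*y_2$ with $y_1,y_2\in\cI$. Apply Lemma \ref{l:exact} to the sequence
\[t_n=y_1s^ny_1^*\longrightarrow t=y_1py_1^*.\]
Along a subsequence we get a large sequence $L_n=F(u_n)\cap F(w_n)$ such that
\begin{equation}
\label{eq:kill}
\zeta\in L_n\ \text{ and }\ t\zeta=0\quad\Longrightarrow\quad\ip{t_n\zeta}\zeta=0.
\end{equation}
The sequence $L_n'=y_1^{-1}(L_n)\cap y_2^{-1}(L_n)$ is also large. Let $h\in L_n'$ and put $\zeta=y_1h-y_2h$. Then $\zeta\in L_n$ and $y_1^*\zeta=(1-p)h$, so $t\zeta=0$. By \eqref{eq:kill},
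\[\ip{s^n(1-p)h}{(1-p)h}=0.\]
As $s$ is positive, this forces $s(1-p)h=0$. By Lemma \ref{l:large}, the union of the $L_n'$ is dense. Hence $s=sp=p$.
\end{proof}

\section{A lemma on diffuse submeasures}
\label{s:sub}

A \emph{submeasure} on a Boolean algebra is a monotone subadditive function $\phi$ with values in $[0,\infty)$ and $\phi(\emptyset)=0$. It is \emph{diffuse} if the unit has finite partitions into elements of arbitrarily small submeasure. The next lemma says that the sets of a given submeasure cannot all be covered efficiently, up to a small error, by members of one finite family. The proof is topological. A topological argument was applied to diffuse submeasures, for a different purpose, by Farah and Solecki \cite{FS}.

\begin{lemma}
\label{l:sub}
Let $m$ be a strictly positive finite measure on a Boolean algebra with unit $Z\neq\emptyset$. Let $\phi\ge m$ be a diffuse submeasure, and put $\delta=m(Z)/100$. Then there is no finite subalgebra $\cT$ with the following property: for every $B$ there is $T\in\cT$ such that
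\begin{equation}
\label{eq:cover}
\phi(B\setminus T)\le\delta\quad\text{and}\quad m(T)\le\phi(B)+\delta.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\cT$ is such a subalgebra, with atoms $C_1,\dots,C_N$. Put $\psi=\phi+m$, so that $\phi\le\psi\le2\phi$. For each $A$ choose $T_A\in\cT$ minimizing the cost
\[2\psi(A\setminus T)+m(T),\qquad T\in\cT.\]
We need three properties of this choice.

First,
\begin{equation}
\label{eq:faces}
C_i\cap A=\emptyset\ \Longrightarrow\ C_i\cap T_A=\emptyset,\qquad C_i\subseteq A\ \Longrightarrow\ C_i\subseteq T_A.
\end{equation}
Otherwise removing $C_i$ from $T_A$, or adding it, would lower the cost by at least $m(C_i)>0$.

Second, $\psi(A\setminus T_A)\le5\delta$. Indeed, let $T$ satisfy \eqref{eq:cover} for $B=A\setminus T_A$. Comparing the costs of $T_A$ and $T_A\cup T$ gives
\[2\psi(B)\le2\psi(B\setminus T)+m(T)\le4\delta+\psi(B)+\delta.\]

Third, compare the costs of $T_A$ and $T_A\cap T_{A'}$. The set $A\setminus(T_A\cap T_{A'})$ is covered by $A\setminus T_A$, $A'\setminus T_{A'}$ and $A\setminus A'$. Hence
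\begin{equation}
\label{eq:close}
\phi(A\setminus A')\le\delta\ \Longrightarrow\ m(T_A\setminus T_{A'})\le2(5\delta+5\delta+2\delta)<m(Z)/4.
\end{equation}

Since $\phi$ is diffuse, there are $J\geq1$ and chains
\[\emptyset=C_i^0\subseteq C_i^1\subseteq\dots\subseteq C_i^J=C_i\]
whose successive differences have submeasure at most $\delta/N$. To a lattice point $v\in\{0,\dots,J\}^N$ attach the set $A(v)=\bigcup_iC_i^{v_i}$. Let $\Psi_i(v)=1$ if $C_i\subseteq T_{A(v)}$, and $\Psi_i(v)=0$ otherwise. Extend $\Psi$ to a continuous map $[0,J]^N\to[0,1]^N$, multilinear on each unit cube. By \eqref{eq:faces}, $\Psi_i=0$ on the face $t_i=0$ and $\Psi_i=1$ on the face $t_i=J$. By the Poincar\'e--Miranda form of Brouwer's theorem, a continuous map with these boundary values takes the value $(1/2,\dots,1/2)$.

Thus there is a probability distribution on the vertices of one unit cube such that, for a random vertex $v$, each atom lies in $T_{A(v)}$ with probability $1/2$. For two independent such vertices $v,v'$, the expected value of $m(T_{A(v)}\setminus T_{A(v')})$ is $m(Z)/4$. But $\phi(A(v)\setminus A(v'))\le\delta$ for any two vertices of a unit cube. This contradicts \eqref{eq:close}.
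\end{proof}

\section{Minimal projections and open subgroups}
\label{s:open}

In this section $G$ is a Roelcke precompact Polish group, $H\ne0$, and \emph{every element of $\cS$ is assumed to be a partial isometry}.

Let $\cP$ be the set of projections in $\cS$. It coincides with the set of positive elements of $\cS$, so it is weakly compact. It is also strongly compact, as the two topologies agree on projections. For $p,q\in\cP$ the partial isometry $qp$ has initial space $F(qp)=pH\cap qH$, where it acts as the identity. So $qp$ is the projection onto that space. Hence the elements of $\cP$ commute, and $\cP$ is closed under products.

\begin{lemma}
\label{l:agree}
Let $p_n\to p$ in $\cP$. After passing to a subsequence, there are $q_n\to1$ in $\cP$ with $p_nq_n=pq_n$.
\end{lemma}

\begin{proof}
Take $u_n,w_n$ from Lemma \ref{l:exact}, and let $q_n=(u_n^*u_n)(w_n^*w_n)(w_nw_n^*)$. This is the projection onto $F(u_n)\cap F(w_n)\cap F(w_n^*)$, and $q_n\to1$.

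Let $h\in q_nH$. If $ph=0$, then $\ip{p_nh}h=\ip{ph}{w_nh}=0$, so $p_nh=0$. If $ph=h$, put $l=w_n^*h$. Then $\norm l=\norm h$, $w_nl=h$ and $l\in F(w_n)$. So $\ip{p_nh}l=\norm h^2$, whence $p_nh=h$. Since $p$ commutes with $q_n$, vectors of these two kinds span $q_nH$.
\end{proof}

\begin{lemma}
\label{l:minimal}
The set $\cP$ has a minimal non-zero element.
\end{lemma}

\begin{proof}
Let $\cB$ be the strong closure of the Boolean algebra of projections generated by $\cP$. Fix a dense sequence $(\eta_j)_{j\ge1}$ in the unit sphere of $H$ and put $m(A)=\sum_j2^{-j}\norm{A\eta_j}^2$. Then $(\cB,m)$ is a probability measure algebra whose metric topology is the strong topology. We use set notation in $\cB$. The family
\[\Lambda=\{1-p\colon p\in\cP\}\]
is compact and closed under finite unions, and hence under arbitrary suprema. Put $\Lambda_\e=\{\kappa\in\Lambda\colon m(\kappa)<\e\}$.

Fix $\e>0$. By Lemma \ref{l:agree}, every $\lambda\in\Lambda$ has a neighbourhood all of whose members $\lambda'$ satisfy $\lambda\bigtriangleup\lambda'\subseteq\kappa$ for some $\kappa\in\Lambda_\e$, depending on $\lambda'$. By compactness there is a finite $\Phi_\e\subseteq\Lambda$ such that
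\begin{equation}
\label{eq:net}
\forall\lambda'\in\Lambda\quad\exists\lambda\in\Phi_\e\quad\exists\kappa\in\Lambda_\e\qquad\lambda\bigtriangleup\lambda'\subseteq\kappa.
\end{equation}

Let $U_\e\in\Lambda$ be the supremum of $\Lambda_\e$. We claim that $U_\e\ne1$ for some $\e$. Suppose not. For each $j\ge1$ choose a finite union $Z_j$ of members of $\Lambda_{1/j}$ with $m(Z_j)>1-2^{-j-1}$. Put $Z=\bigcap_jZ_j$, so that $m(Z)\ge1/2$. The formula
\[\phi(B)=\inf\{m(\lambda)\colon B\subseteq\lambda\in\Lambda\}\]
defines a submeasure on $\{B\in\cB\colon B\subseteq Z\}$. It dominates $m$, and it is diffuse by the choice of $Z$. Let $\delta=m(Z)/100$, and let $\cT$ be the subalgebra generated by the sets $\lambda\cap Z$, $\lambda\in\Phi_{\delta/2}$. Given $B\subseteq Z$, choose $\lambda'\in\Lambda$ containing $B$ with $m(\lambda')\le\phi(B)+\delta/2$. Take $\lambda$ and $\kappa$ from \eqref{eq:net} with $\e=\delta/2$, and put $T=\lambda\cap Z$. Then $B\setminus T\subseteq\kappa$ and $T\subseteq\lambda'\cup\kappa$. So \eqref{eq:cover} holds, contrary to Lemma \ref{l:sub}.

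Choose $\e$ such that $p_0=1-U_\e\in\cP$ is non-zero. By \eqref{eq:net}, every member of $\Lambda$ agrees outside $U_\e$ with a member of $\Phi_\e$. Hence only finitely many elements of $\cP$ lie below $p_0$, and one of them is minimal among the non-zero ones.
\end{proof}

\begin{theorem}
\label{th:elementary}
Under the assumptions of this section, $\pi$ is elementary.
\end{theorem}

\begin{proof}
Let $p$ be a minimal non-zero element of $\cP$. Its conjugates $\pi(g)p\pi(g)^{-1}$ are minimal too, so any two of them are equal or orthogonal. For $g$ close to $e$ the conjugate is not orthogonal to $p$. Therefore the stabilizer $G_p$ of $p$ is an open subgroup.

Fix a unit vector $\xi_0\in pH$ and put
\[V=\{g\in G_p\colon\ip{\pi(g)\xi_0}{\xi_0}>1/2\}.\]
If $s$ lies in the weak closure of $\pi(V)$, then $s\xi_0\ne0$. So $s^*sp$ is a non-zero element of $\cP$ below $p$, and must equal $p$. Thus $s$ is isometric on $pH$. A weakly convergent sequence of vectors whose norms converge to the norm of the limit converges in norm. It follows that $\pi(V)\xi$ is precompact for every $\xi\in pH$, and hence $\pi(V)C$ is precompact for every precompact $C\subseteq pH$.

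Write $G=VQV$ with $Q$ finite. Then $G_p=V(Q\cap G_p)V$, so all $G_p$-orbits in $pH$ are precompact. The image of $G_p$ in the orthogonal group of $pH$ therefore has compact closure. By the Peter--Weyl theorem there is a non-zero finite-dimensional $G_p$-invariant subspace $K\subseteq pH$. The subspaces $\pi(g)K$, $gG_p\in G/G_p$, are pairwise orthogonal. Their sum carries the representation induced from that of $G_p$ in $K$.

Finally, the assumption on $\cS$ passes to subrepresentations, because by compactness their weak limits are restrictions of elements of $\cS$. So a maximal orthogonal family of such induced subrepresentations spans $H$.
\end{proof}

\begin{remark}
If $\pi$ is unitary, the elements of $\cS$ are complex linear, and $K$ may be chosen to be a complex subspace. The decomposition is then one of unitary representations.
\end{remark}

\section{Whirly representations and the Mackey property}

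\begin{proof}[Proof of Theorem \ref{th:spatial}]
A spatial representation is elementary by Theorems \ref{th:partial} and \ref{th:elementary}. Conversely, by Lemma \ref{l:finite} the subspace $H_s$ contains all locally finite vectors. If $\pi$ is elementary, this gives $H_s=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:whirly}]
(1)$\Rightarrow$(2): An open subgroup is a neighbourhood of identity.

(2)$\Rightarrow$(3): If $\xi_1,\dots,\xi_d$ is an orthonormal basis of a non-zero subspace invariant under an open subgroup, then $\sum_iW(\xi_i)^2$ is a non-constant function invariant under that subgroup.

(3)$\Rightarrow$(1): By Theorem \ref{th:spatial}, the restriction of $\pi$ to $H_s$ is elementary. So (3) forces $H_s=0$, and $\pi$ is whirly by Theorem \ref{th:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mackey}]
(1)$\Rightarrow$(2) follows from Theorem \ref{th:cont}.

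(2)$\Rightarrow$(3): The whirly summand in Theorem \ref{th:split} is always zero. So every representation is spatial, and hence elementary.

(3)$\Rightarrow$(1): For any near-action, the representation in $L^2$ is elementary. By Lemma \ref{l:finite}, $L^2(\Sigma)=L^2$, so the near-action is spatial.

(3)$\Rightarrow$(4): Under the additional assumption, $G$ has a representation $\pi$ that is a topological embedding. As $\pi$ is elementary, $H$ is the orthogonal sum of countably many finite-dimensional subspaces permuted by $G$. Let $Y$ be the union of their unit spheres. The spheres are compact and lie at distance $\sqrt2$ from one another, so $Y$ is a locally compact separable metric space. Since $Y$ spans a dense subspace of $H$, pointwise convergence on $Y$ is the same as strong convergence. Hence $G$ embeds as a topological group into the isometry group of $Y$. The image is Polish, and therefore closed.

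(4)$\Rightarrow$(1) is Theorem \ref{th:ks}.
\end{proof}

The regular representation of $\R$ is spatial and not elementary, so Theorem \ref{th:spatial} needs some assumption on the group. One might still expect that in a spatial representation of any Polish group, many vectors $\xi$ have a precompact local orbit $\pi(V)\xi$. This fails as well.

\begin{example}
\label{ex:sparse}
\emph{There is a closed abelian subgroup of $U(\ell^2)$ whose Gaussian near-action is spatial, although $V\xi$ is not precompact for any $\xi\ne0$ and any neighbourhood $V$ of identity.}

For a sequence of integers $c=(c_k)_{k\ge1}$ and $j\geq1$, put $\abs c_j=\sum_{c_k\ne0}k^{-1/j}$. Let $G$ be the additive group of those $c$ for which all $\abs c_j$ are finite. The metrics $\abs{c-c'}_j$ make it a Polish group. Let $H_j$ be the complex $L^2$ space of independent variables $\omega_k\in\{0,1\}$ and $\theta_k\in\T$, where $\omega_k=1$ with probability $k^{-1/j}$ and $\theta_k$ is uniform. Let $\pi_j(c)$ be multiplication by $\prod_k\theta_k^{\omega_kc_k}$. Almost surely the product is finite. It equals $1$ outside a set of measure at most $\abs c_j$, and its mean is at most $\exp(-\abs c_j)$. So $\pi=\bigoplus_j\pi_j$ is a topological embedding, and its image is closed.

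Let $0\ne\xi\in H_j$. A neighbourhood $V$ contains the $k$-th coordinate copy of $\Z$ for all large $k$. Almost surely $\omega_k=1$ infinitely often, so $\omega_k\xi\ne0$ for one such $k$. The vectors $\theta_k^n\omega_k\xi$ have constant norm and tend weakly to $0$ as $n\to\infty$. Hence $\pi_j(V)\xi$ is not precompact. The same follows for every non-zero vector of the direct sum.

To see that $\pi$ is spatial, it suffices to apply Corollary \ref{c:criterion} to $\xi\in H_j$ with $\abs\xi\le1$. For a set $J$ of indices, let $\xi_J$ be $\xi$ multiplied by the indicator of the event that $\omega_k=1$ for some $k\in J$. If $J$ is the support of $c$, then $\pi(c)$ fixes $\xi-\xi_J$. Therefore
\begin{equation}
\label{eq:sparse}
\abs{W(\pi(c)\xi)-W(\xi)}\le\abs{W(\xi_J)}+\abs{W(\pi(c)\xi_J)}.
\end{equation}
Let $V_n=\{c\colon\abs c_{4j}<2^{-n/(4j)}\}$. For $c\in V_n$ the set $J_i=J\cap[1,2^i]$ is empty if $i\le n$, and always has at most $2^{i/(4j)}$ elements. So
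\[\norm{\xi_{J_i}-\xi_{J_{i-1}}}^2\le2^{i/(4j)}\,2^{-(i-1)/j}\le2\cdot2^{-3i/(4j)},\]
and this difference takes at most $(2^i+1)^{2^{i/(4j)}}$ values as $c$ runs over $V_n$. Put
\[u_n=\sum_{i>n}\ \max_{c\in V_n}\abs{W(\xi_{J_i}-\xi_{J_{i-1}})}.\]
The largest modulus of $M$ centred Gaussian variables of variance at most $\sigma^2$ has mean at most $\sigma\sqrt{2\log(2M)}$. Hence, for an absolute constant $C$,
\[\int u_n\,d\gamma\le C\sum_{i>n}\sqrt i\,2^{-i/(4j)}\longrightarrow0.\]
For $c\in V_n$ we have $\abs{W(\xi_J)}\le u_n$ a.e. So \eqref{eq:sparse} is the inequality required in Corollary \ref{c:criterion}, and $\xi\in H_s$.
\end{example}

\section{Some problems}

\begin{enumerate}
\item Let $G$ be a Roelcke precompact Polish group. Suppose that a near-action of $G$, not necessarily Gaussian, is weakly mixing for every open subgroup. Must it be whirly? A positive answer would follow if the Koopman representation of every spatial near-action of $G$ satisfied the conclusion of Lemma \ref{l:large}.
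\item Let $G$ be locally Roelcke precompact. Is a representation of $G$ whirly as soon as no non-zero vector has a precompact local orbit?
\item For general Polish groups, can the condition in Corollary \ref{c:criterion} be expressed through the geometry of the representation alone, with no reference to the Gaussian space?
\end{enumerate}

\end{document}
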